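\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Op}{\mathrm{Op}}

\title{From Hartree to Vlasov through coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedikter, Porta, Saffirio and Schlein proved that the Hartree evolution of $N$ fermions is approximated by the Vlasov equation in trace norm, with relative error $N^{-1/3}$, for interactions in $W^{2,\infty}$. We give a short proof of their theorem, based on an integration by parts over coherent states. It requires one derivative less on the initial data.
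\end{abstract}

\section{Introduction and main results}

A system of $N$ fermions in the mean field regime is described by the Hamiltonian
\[
H_N=\sum_{j=1}^N-\eps^2\Delta_{x_j}+\frac1N\sum_{i<j}V(x_i-x_j),\qquad \eps=N^{-1/3}.
\]
Its one-particle reduced density is an operator $\omega_N$ on $L^2(\bR^3)$ with $0\le\omega_N\le1$ and $\tr\,\omega_N=N$. For suitable quasi-free initial states and regular $V$, the evolution of $\omega_N$ is approximated \cite{BPS,BJPSS} by the Hartree equation
\begin{equation}\label{eq:hartree}
i\eps\partial_t\omega_{N,t}=[-\eps^2\Delta+V*\rho_t,\ \omega_{N,t}],\qquad \rho_t(x)=N^{-1}\omega_{N,t}(x;x).
\end{equation}
Since $\eps$ acts as Planck's constant, the limit of large $N$ is a classical limit. We write $z=(q,p)\in\bR^6$ for points in phase space and define the Weyl quantization of a function $f$ through the kernel
\begin{equation}\label{eq:weyl}
\Op(f)(x;y)=N\int f\Big(\frac{x+y}2,p\Big)e^{ip\cdot(x-y)/\eps}\,dp .
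\end{equation}
The Wigner transform of $\omega_N$ is the real function $W_N$ with $\Op(W_N)=\omega_N$. One expects that $\omega_{N,t}\simeq\Op(f_t)$, where $f_0=W_N$ and $f_t$ solves the Vlasov equation
\begin{equation}\label{eq:vlasov}
\partial_tf_t+2p\cdot\nabla_qf_t=\nabla(V*\wt\rho_t)\cdot\nabla_pf_t,\qquad \wt\rho_t(q)=\int f_t(q,p)\,dp .
\end{equation}

The Vlasov equation was derived from many-body quantum dynamics in \cite{NS,Sp}, and from the Hartree equation in \cite{LP,MM}, in weak topologies and without a rate. A rate in the Hilbert--Schmidt norm was found in \cite{APPP}, and expansions in $\eps$ for smooth potentials in \cite{AKN,AKN2}. The trace norm bound of relative order $\eps$ for $V\in W^{2,\infty}$ is Theorem 2.1 of Benedikter, Porta, Saffirio and Schlein \cite{BPSS}. Later work reached the Coulomb potential, for more regular data, in trace norm \cite{LS} and in Hilbert--Schmidt norm \cite{CLS}.

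The proofs in \cite{BPSS,LS} insert $\Op(f_t)$ into the Hartree equation and estimate the error terms. The difficulty is that the trace norm of a Weyl operator is not controlled by the $L^1$ norm of its symbol. In \cite{BPSS}, each of the two error terms is therefore multiplied by a fourth order operator and split into seven kernels, which are estimated in the Hilbert--Schmidt norm. This in turn calls for bounds on five derivatives of the classical flow.

We insert instead a superposition of coherent states with weight $f_t$. Its trace norm is at most $N\|f_t\|_1$, and this remains true if each coherent state is multiplied by its own function of modulus at most one. Both error terms are then controlled by one identity, \eqref{eq:key} below, and the whole dynamical argument uses only two derivatives of $f_t$ in $L^1$. The Weyl quantization enters at the initial and final times, through an estimate in which no potential appears.

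Several ingredients come from earlier work. The Duhamel--Gronwall scheme and the factorization in the proof of Lemma \ref{lm:weyl} are those of \cite{BPSS}. Coherent states have been used for this limit in \cite{AKN2} (for the Husimi function in $L^1$), in \cite{GP} (for a Wasserstein-type distance) and in \cite{CLS} (to construct positive auxiliary data). Lemma \ref{lm:comm} is a trace norm version of the familiar composition formula for Toeplitz operators; see \cite{Co,CP} and \cite[Section 2.4]{Le} for operator norm versions, and \cite[Section 8]{AKN2} for a related expansion in $L^1$. Our contribution is to carry out the entire comparison of the dynamics in this calculus. All the estimates we use are proved below.

\section{Statement of the results}

Let $\langle z\rangle=(1+|z|^2)^{1/2}$. For functions $f$ on $\bR^6$ we use the norms
\[
\|f\|_{W^{k,1}}=\sum_{|\beta|\le k}\|\nabla^\beta f\|_1,\qquad
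\|f\|_{H^k_4}^2=\sum_{|\beta|\le k}\|\langle z\rangle^4\nabla^\beta f\|_2^2 .
\]
Since $\langle z\rangle^{-4}\in L^2(\bR^6)$, we have $\|f\|_{W^{k,1}}\le C\|f\|_{H^k_4}$. For $U\in C^k_b(\bR^3)$ we set $\|U\|_{C^k}=\sum_{|\alpha|\le k}\|\nabla^\alpha U\|_\infty$, and for operators $\|A\|_\tr=\tr\,|A|$.

The potential $V$ is real. Solutions have their usual meaning: $\omega_{N,t}$ is obtained from $\omega_N$ by conjugation with the unitary propagator of $h(t)=-\eps^2\Delta+V*\rho_t$, and $f_t$ is constant along the characteristics of \eqref{eq:vlasov}. The latter are constructed by Picard iteration for any real $f_0\in L^1$, because $\nabla V$ will be bounded and Lipschitz.

\begin{theorem}\label{thm:main}
Let $V\in W^{2,\infty}(\bR^3)$. Let $\omega_N$ be reduced densities whose Wigner transforms satisfy $W_N\in H^4_4$ and $\sup_N\|W_N\|_{H^2_4}<\infty$. Let $\omega_{N,t}$ solve \eqref{eq:hartree} with initial data $\omega_N$, and let $f_t$ solve \eqref{eq:vlasov} with $f_0=W_N$. Then, for all $t\in\bR$,
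\begin{equation}\label{eq:main}
\|\omega_{N,t}-\Op(f_t)\|_\tr\le CN\eps\exp(C\exp(C|t|))\Big[1+\eps^2\|W_N\|_{H^3_4}+\eps^3\|W_N\|_{H^4_4}\Big],
\end{equation}
where $C$ depends only on $\|V\|_{W^{2,\infty}}$ and on $\sup_N\|W_N\|_{H^2_4}$.
\end{theorem}

\noindent{\it Remarks.}
\begin{enumerate}
\item[1)] Theorem 2.1 of \cite{BPSS} assumes that $\sup_N\|W_N\|_{H^5_4}<\infty$. It asserts \eqref{eq:main}, with the same dependence of $C$, but with the bracket
\[
1+\sum_{k=1}^3\eps^k\sup_N\|W_N\|_{H^{k+2}_4}.
\]
As $\eps\le1$, this bracket is larger than ours, so Theorem \ref{thm:main} contains that result.
\item[2)] The further theorems of \cite{BPSS}, which concern weaker norms and rougher data, are not treated here.
\end{enumerate}

We deduce Theorem \ref{thm:main} from a statement about coherent states. Let $P_z$ be the rank one orthogonal projection with kernel
\begin{equation}\label{eq:P}
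P_z(x;y)=(\pi\eps)^{-3/2}\exp\Big(-\frac{|x-q|^2+|y-q|^2}{2\eps}+\frac{ip\cdot(x-y)}\eps\Big).
\end{equation}
The Toeplitz, or anti-Wick, quantization of $f\in L^1(\bR^6)$ is
\[
T(f)=N\int f(z)P_z\,dz .
\]
Clearly $\|T(f)\|_\tr\le N\|f\|_1$ and $T(f)^*=T(\bar f)$.

\begin{theorem}\label{thm:toeplitz}
Let $V\in W^{2,\infty}(\bR^3)$. Let $\omega_{N,t}$ solve \eqref{eq:hartree} with self-adjoint trace class initial data $\omega_N$, and let $f_t$ solve \eqref{eq:vlasov} with real initial data $f_0\in W^{2,1}(\bR^6)$. Then, for all $t\in\bR$,
\[
\|\omega_{N,t}-T(f_t)\|_\tr\le C\exp(C\exp(C|t|))\Big[\|\omega_N-T(f_0)\|_\tr+N\eps\Big],
\]
where $C$ depends only on upper bounds for $\|V\|_{W^{2,\infty}}$ and $\|f_0\|_{W^{2,1}}$.
\end{theorem}

Section \ref{sec:proof} derives both theorems from two lemmas, which are proved in Section \ref{sec:lemmas}. The propagation of regularity for the Vlasov equation is proved in Appendix \ref{app:reg}.

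\section{Convergence in trace norm}\label{sec:proof}

The first lemma computes the commutators of $T(f)$ with the two parts of the Hamiltonian. Here $U$ acts as multiplication by $U(x)$ on $L^2(\bR^3)$ and by $U(q)$ on phase space. The constants in both lemmas are universal.

\begin{lemma}\label{lm:comm}
For real $f\in W^{2,1}(\bR^6)$ and real $U$, in $C^2_b$ and in $C^4_b$ respectively,
\begin{align}
\|[U,T(f)]\|_\tr&\le CN\eps\,\|U\|_{C^2}\|f\|_{W^{1,1}},\label{eq:c1}\\
\|[U,T(f)]-i\eps T(\nabla U\cdot\nabla_pf)\|_\tr&\le CN\eps^2\,\|U\|_{C^4}\|f\|_{W^{2,1}}.\label{eq:c2}
\end{align}
Moreover, as forms on Schwartz functions,
\begin{equation}\label{eq:kin}
[-\eps^2\Delta,T(f)]=-2i\eps T(p\cdot\nabla_qf)+i\eps^2T(\nabla_q\cdot\nabla_pf).
\end{equation}
\end{lemma}

The second lemma compares the two quantizations.

\begin{lemma}\label{lm:weyl}
For $f\in H^4_4$,
\[
\|\Op(f)-T(f)\|_\tr\le CN\eps\Big[\|f\|_{H^2_4}+\eps^2\|f\|_{H^3_4}+\eps^3\|f\|_{H^4_4}\Big].
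\]
\end{lemma}

We will also use that, for $g\in W^{k,1}(\bR^3)$,
\begin{equation}\label{eq:conv}
\|V*g\|_{C^{k+2}}\le C\|V\|_{W^{2,\infty}}\|g\|_{W^{k,1}}.
\end{equation}
The derivatives on the left are continuous, being convolutions of an $L^\infty$ and an $L^1$ function.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:toeplitz}.} We take $t\ge0$; negative times are treated in the same way. Set
\[
U_t=V*\rho_t,\qquad \wt U_t=V*\wt\rho_t,\qquad \delta(t)=N^{-1}\|\omega_{N,t}-T(f_t)\|_\tr .
\]
By Proposition \ref{prop:reg}, $\|f_t\|_{W^{2,1}}\le Ce^{Ct}$. Applying $T$ to the Vlasov equation and using \eqref{eq:kin}, we obtain
\[
i\eps\partial_tT(f_t)=[h(t),T(f_t)]-[U_t-\wt U_t,T(f_t)]-R_t,
\]
where
\[
R_t=[\wt U_t,T(f_t)]-i\eps T(\nabla\wt U_t\cdot\nabla_pf_t)+i\eps^2T(\nabla_q\cdot\nabla_pf_t).
\]
Subtract this from the Hartree equation. Since the propagator of $h(t)$ is unitary, Duhamel's formula\footnote{The equation for $T(f_t)$ holds when tested against Schwartz functions. These are preserved by the free evolution, which gives the Duhamel formula relative to $-\eps^2\Delta$. The bounded term $U_t$ is then absorbed into the propagator as usual.} gives
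\begin{equation}\label{eq:duhamel}
\delta(t)\le\delta(0)+\frac1{N\eps}\int_0^t\Big(\|[U_s-\wt U_s,T(f_s)]\|_\tr+\|R_s\|_\tr\Big)ds .
\end{equation}

\noindent{\bf The commutator in \eqref{eq:duhamel}.} By \eqref{eq:P}, $N^{-1}T(f_s)(x;x)=(e^{\eps\Delta/4}\wt\rho_s)(x)$. Testing against multiplication operators shows that the $L^1$ norm of the diagonal of an operator is at most its trace norm. Hence
\[
\|\rho_s-\wt\rho_s\|_1\le\delta(s)+\|e^{\eps\Delta/4}\wt\rho_s-\wt\rho_s\|_1\le\delta(s)+\frac\eps4\|\Delta\wt\rho_s\|_1\le\delta(s)+C\eps e^{Cs}.
\]
With \eqref{eq:c1} and \eqref{eq:conv} for $k=0$, this yields
\[
\|[U_s-\wt U_s,T(f_s)]\|_\tr\le CN\eps\,e^{Cs}\,(\delta(s)+\eps).
\]

\noindent{\bf The remainder in \eqref{eq:duhamel}.} By \eqref{eq:conv} for $k=2$, $\|\wt U_s\|_{C^4}\le Ce^{Cs}$. Thus \eqref{eq:c2} and the bound $\|T(g)\|_\tr\le N\|g\|_1$ give
\[
\|R_s\|_\tr\le CN\eps^2e^{Cs}.
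\]
Altogether, $\delta(t)\le\delta(0)+C\int_0^te^{Cs}(\delta(s)+\eps)\,ds$. Gronwall's lemma, applied to $\delta+\eps$, proves the theorem. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.} Let $\Lambda$ denote the bracket in \eqref{eq:main}. Lemma \ref{lm:weyl} and Proposition \ref{prop:reg} show that
\[
\|\Op(f_t)-T(f_t)\|_\tr\le CN\eps\,e^{C|t|}\Lambda\qquad\text{for all }t\in\bR .
\]
At $t=0$ the left side is $\|\omega_N-T(f_0)\|_\tr$. Since $\|f_0\|_{W^{2,1}}\le C\|W_N\|_{H^2_4}$, Theorem \ref{thm:toeplitz} gives
\[
\|\omega_{N,t}-T(f_t)\|_\tr\le CN\eps\exp(C\exp(C|t|))\,\Lambda .
\]
Adding the two bounds proves \eqref{eq:main}. \qed

\section{Proof of the two lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lm:comm}]
Let $D=\frac12(\nabla_q-i\nabla_p)$. Differentiating \eqref{eq:P}, we find
\begin{equation}\label{eq:DP}
(x-q)\,P_z(x;y)=\eps\,DP_z(x;y).
\end{equation}
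For $s\in[0,1]$, and for possibly complex $f$, consider the operator
\[
A_s(f,U)=N\int f(z)\,U\big(q+s(x-q)\big)P_z\,dz ,
\]
where $U(q+s(x-q))$ is a multiplication operator in $x$. It interpolates between $A_0(f,U)=T(Uf)$ and $A_1(f,U)=U\,T(f)$. Because $\|P_z\|_\tr=1$,
\begin{equation}\label{eq:trivial}
\|A_s(f,U)\|_\tr\le N\|f\|_1\|U\|_\infty .
\end{equation}
Fix $x,y$ and differentiate the kernel in $s$. This replaces $U$ by $\nabla U\cdot(x-q)$. We use \eqref{eq:DP} and integrate by parts in $z$. The derivative $D$ falls either on $f$ or on $\nabla U(q+s(x-q))$, and we obtain
\begin{equation}\label{eq:key}
\partial_sA_s(f,U)=-\eps\sum_{j=1}^3A_s(D_jf,\partial_jU)-\eps\,\frac{1-s}2\,A_s(f,\Delta U).
\end{equation}
Integrating from $0$ to $s$ and using \eqref{eq:trivial} gives
\begin{equation}\label{eq:first}
\|A_s(f,U)-T(Uf)\|_\tr\le CN\eps\,\|U\|_{C^2}\|f\|_{W^{1,1}} .
\end{equation}
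For real $f$ and $U$, the operator $T(Uf)$ is self-adjoint and $[U,T(f)]=A_1(f,U)-A_1(f,U)^*$. So \eqref{eq:first} implies \eqref{eq:c1}.

Next, integrate \eqref{eq:key} from $0$ to $1$ and apply \eqref{eq:first} to each term on its right side. The result is
\[
\Big\|A_1(f,U)-T\Big(Uf-\eps\,\nabla U\cdot Df-\frac\eps4f\Delta U\Big)\Big\|_\tr\le CN\eps^2\,\|U\|_{C^4}\|f\|_{W^{2,1}} .
\]
The symbol appearing here has imaginary part $\frac\eps2\nabla U\cdot\nabla_pf$. Subtracting the adjoint therefore gives \eqref{eq:c2}.

Finally, the kernel \eqref{eq:P} satisfies $(\nabla_x+\nabla_y)P_z=-\nabla_qP_z$ and $\eps(\nabla_x-\nabla_y)P_z=i(2p+\eps\nabla_p)P_z$. Hence
\[
-\eps^2(\Delta_x-\Delta_y)P_z=i\eps\,(2p+\eps\nabla_p)\cdot\nabla_qP_z .
\]
Multiplying by $Nf(z)$ and integrating by parts proves \eqref{eq:kin}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:weyl}]
From \eqref{eq:weyl} we have $\|\Op(g)\|_\HS=(2\pi)^{3/2}\sqrt N\|g\|_2$ and
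\[
x\,\Op(g)=\Op\Big(\big(q+\tfrac{i\eps}2\nabla_p\big)g\Big),\qquad
-i\eps\nabla\,\Op(g)=\Op\Big(\big(p-\tfrac{i\eps}2\nabla_q\big)g\Big).
\]
Let $L=(1+x^2)(1-\eps^2\Delta)$. By these identities, the symbol of $L\,\Op(g)$ is a linear combination of terms $z^\alpha(\eps\nabla)^\beta g$ with $|\alpha|,|\beta|\le4$, whose coefficients are bounded for $\eps\le1$. Moreover,
\[
\|L^{-1}\|_\HS=(2\pi\eps)^{-3/2}\int_{\bR^3}(1+x^2)^{-2}dx=C\sqrt N .
\]
Therefore, first for Schwartz functions $g$ and then by density for all $g\in H^4_4$,
\begin{equation}\label{eq:tr}
\|\Op(g)\|_\tr\le\|L^{-1}\|_\HS\|L\,\Op(g)\|_\HS\le CN\sum_{k=0}^4\eps^k\|g\|_{H^k_4}.
\end{equation}

A Gaussian integration shows that the Wigner transform of $NP_z$ is $w\mapsto(\pi\eps)^{-3}e^{-|w-z|^2/\eps}$. Thus $\Op(f)-T(f)=\Op(g)$ with
\[
g=f-e^{\eps\Delta/4}f=-\int_0^{\eps/4}e^{\tau\Delta}\Delta f\,d\tau ,
\]
where now $\Delta$ acts on $\bR^6$. Since $\langle z\rangle\le\sqrt2\,\langle z-w\rangle\langle w\rangle$, the operators $e^{\tau\Delta}$ are bounded on $H^k_4$ uniformly in $0\le\tau\le1$. The first expression for $g$ gives $\|g\|_{H^k_4}\le C\|f\|_{H^k_4}$, which we use for $1\le k\le4$. The second gives $\|g\|_{H^0_4}\le C\eps\|f\|_{H^2_4}$. Inserting these bounds in \eqref{eq:tr} proves the lemma.
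\end{proof}

\appendix

\section{Propagation of regularity for the Vlasov equation}\label{app:reg}

Let $\|g\|_X$ stand for either $\|g\|_1$ or $\|\langle z\rangle^4g\|_2$. For a solution $f_t$ of \eqref{eq:vlasov}, set
\[
m_k(t)=\sum_{|\beta|\le k}\|\nabla^\beta f_t\|_X .
\]

\begin{proposition}\label{prop:reg}
Let $V\in W^{2,\infty}(\bR^3)$ and $m_2(0)<\infty$. If $0\le k\le4$ and $m_k(0)<\infty$, then
\[
m_k(t)\le Ce^{C|t|}m_k(0),
\]
where $C$ depends only on upper bounds for $\|V\|_{W^{2,\infty}}$ and $m_2(0)$.
\end{proposition}

\begin{proof}
We take $t\ge0$ and write the equation as $\partial_tf_t+b_t\cdot\nabla f_t=0$, with $b_t=(2p,-\nabla(V*\wt\rho_t)(q))$. The flow $\Phi_{t,s}$ of $b_t$ preserves volume, so $\|f_t\|_1=\|f_0\|_1\le C$. Since $\|\cdot\|_1\le C\|\cdot\|_X$, it follows from \eqref{eq:conv} that
\begin{equation}\label{eq:b}
|b_t(z)|\le C\langle z\rangle,\qquad\|\nabla b_t\|_\infty\le C,\qquad\|\nabla^{j+1}b_t\|_\infty\le Cm_j(t)\quad(j\ge1).
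\end{equation}
The first bound implies $\langle\Phi_{t,s}(z)\rangle\le e^{C|t-s|}\langle z\rangle$. Hence composition with $\Phi_{t,s}$ has norm at most $e^{C|t-s|}$ on $X$. This proves the case $k=0$.

Let $k\ge1$ and assume the claim for smaller indices. By \eqref{eq:b}, the derivatives of $b_t$ of orders $1,\dots,k$, which are continuous in $z$, are bounded locally uniformly in time. The same then holds for the flow, and the chain rule shows that $m_k$ is locally bounded. For $|\beta|\le k$, Leibniz's rule gives
\[
(\partial_t+b_t\cdot\nabla)\nabla^\beta f_t=-\sum_{0\ne\alpha\le\beta}\binom\beta\alpha\nabla^\alpha b_t\cdot\nabla\nabla^{\beta-\alpha}f_t .
\]
Integrating along the flow and using \eqref{eq:b} with $j=|\alpha|-1$, we find
\[
m_k(t)\le e^{Ct}m_k(0)+C\int_0^te^{C(t-s)}\Big[m_k(s)+\sum_{j=1}^{k-1}m_j(s)\,m_{k-j}(s)\Big]ds .
\]
In each product both indices are smaller than $k$, and one of them is at most $2$ because $k\le4$. By the induction hypothesis, that factor is at most $Ce^{Cs}$ and the other is at most $Ce^{Cs}m_k(0)$. Gronwall's lemma completes the induction.
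\end{proof}

\end{document}
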